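\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\half}{\mathbb R_+^{1+N}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[Dunkl harmonic functions and the Carleson condition]
{A short proof of the Poisson representation of Dunkl harmonic
functions under a Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dziuba\'nski and \L y\.zwa showed that a Carleson condition on the
Dunkl gradient forces a Dunkl harmonic function on the upper half-space
to be the Poisson integral of a $\BMO(dw)$ function. We give a short
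proof of their theorem, for all root systems and all nonnegative
multiplicities. The mean oscillation of the horizontal sections is
estimated directly, by one integration by parts against an invariant
cutoff. Hardy spaces, tent spaces, atomic decompositions and
$H^1$--$\BMO$ duality are not used.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Fefferman and Stein \cite{FS}, membership of a function
in $\BMO(\RN)$ can be read from its Poisson integral $u$: it amounts to
$t|\nabla_{t,\x}u|^2\,d\x\,dt$ being a Carleson measure. Fabes, Johnson,
and Neri \cite{FJN} showed that a harmonic function with this property
is automatically a Poisson integral. Their result was recently extended
to the Dunkl Laplacian by Dziuba\'nski and \L y\.zwa \cite{DL}. In this
note we prove that extension by a direct argument.

To formulate it, fix a finite reduced root system $R\subset\RN$ with
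$\|\alpha\|^2=2$ for all $\alpha\in R$, and a set $R^+$ of positive
roots. The reflections $\sigma_\alpha(\x)=\x-\langle\alpha,\x\rangle\alpha$
generate a finite group $G$. Given a multiplicity function, that is, a
$G$-invariant map $k:R\to[0,\infty)$, put
\[
 dw(\x)=\prod_{\alpha\in R^+}|\langle\alpha,\x\rangle|^{2k(\alpha)}\,d\x,
 \qquad
 \mathbf N=N+2\sum_{\alpha\in R^+}k(\alpha).
\]
The Dunkl operators \cite{Dunkl} act on $C^1$ functions by
\[
 T_\xi f(\x)=\partial_\xi f(\x)
 +\sum_{\alpha\in R^+}k(\alpha)\langle\alpha,\xi\rangle
  \frac{f(\x)-f(\sigma_\alpha(\x))}{\langle\alpha,\x\rangle},
 \qquad \xi\in\RN,
\]
where each quotient is extended continuously to $\alpha^\perp$. Write
$T_j$ for the operator in the $j$th coordinate direction,
$\nabla_k=(T_1,\dots,T_N)$, and $\Delta_k=\sum_jT_j^2$. On
$\half=(0,\infty)\times\RN$ we use
\[
 \widetilde\nabla_k=(\partial_t,\nabla_k),
 \qquad
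 \mathcal L=\partial_t^2+\Delta_k,
\]
and solutions of $\mathcal Lu=0$ are called $\mathcal L$-harmonic. The
kernel of $P_t=e^{-t\sqrt{-\Delta_k}}$ with respect to $dw$ is denoted
by $p_t(\x,\y)$. With $B=B(\x_0,r)$ running over all Euclidean balls and
$f_B$ standing for the $dw$-average of $f$ on $B$, let
\begin{align*}
 \|f\|_{\BMO(dw)}&=\sup_B\frac1{w(B)}\int_B|f-f_B|\,dw,\\
 \|u\|_{**}^2&=\sup_B\frac1{w(B)}\int_0^r\int_B
     t\,|\widetilde\nabla_ku(t,\x)|^2\,dw(\x)\,dt.
\end{align*}

\begin{theorem}[{\cite[Theorem~1.1]{DL}}]\label{thm:main}
If $u\in C^\infty(\half;\mathbb C)$ is $\mathcal L$-harmonic and
$\|u\|_{**}<\infty$, then for some $f\in\BMO(dw)$ we have
\[
 u(t,\x)=\int_{\RN}p_t(\x,\y)f(\y)\,dw(\y)
 \qquad\text{for all }(t,\x)\in\half,
\]
with absolute convergence. Moreover, $\|f\|_{\BMO(dw)}\le C\|u\|_{**}$
for a constant $C=C(R,k,N)$.
\end{theorem}

For the earlier one-dimensional result, and for the converse statement
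due to Dziuba\'nski and Hejna, see the introduction of \cite{DL}.

The main point is to bound the sections $u(\varepsilon,\cdot)$ in
$\BMO(dw)$, uniformly in $\varepsilon$. In \cite{DL} this is done by
testing against the Dunkl Hardy space. That route requires a Calder\'on
reproducing formula, the atomic decomposition of tent spaces, and the
square function and atomic characterizations of $H^1$. The passage to
the boundary then uses $H^1$--$\BMO$ duality and the separability of
$H^1$, which is derived from the Riesz transform characterization. We
replace all of this by Taylor's formula for the function of one variable
\[
 E(t)=\frac12\int_{\RN}\chi(\x)\,|u(t,\x)-u(r,\x)|^2\,dw(\x),
\]
where $\chi$ is a $G$-invariant cutoff for the orbit of $B(\x_0,r)$, and
by weak compactness in a Hilbert space. It matters that we subtract the
\emph{function} $u(r,\cdot)$. A constant would not do, because $u$ may
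have very different averages on the balls that make up one orbit. The
results we quote are listed in Section~\ref{sec:pre}. All of them are
also used in \cite{DL}, and none involves $\BMO$ or Carleson measures.

Several ideas are borrowed. Working with vertical translates and taking
a weak limit is the scheme of \cite{FJN} and \cite{DL}. The gradient
bound \eqref{eq:gradient} is obtained as in \cite{DL}.
Lemma~\ref{lem:origin} is contained in \cite[Lemma~3.1]{DL}, where it is
proved by solving a system of differential equations indexed by $G$; we
reprove it by looking at a maximum point, in the spirit of R\"osler's
maximum principle \cite{Roesler}. Recovering H\"older estimates from
$\partial_tu$ is a standard device for Lipschitz spaces
\cite[Chapter~V]{Stein}. The use of Green's formula to compare boundary
values with $\iint t|\nabla u|^2$ is classical; see
\cite[Chapters~IV and~VII]{Stein}, and \cite{Knese} for $\BMO$ on the
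circle. In the Dunkl setting, it was applied to area integrals by Jiu
and Li \cite{JL}, and with invariant cutoffs by Chen, Han, Han, Li, and
Wu \cite{CHHLW}.

After the preliminaries, Section~\ref{sec:pointwise} deals with
pointwise estimates and vertical translates. The oscillation estimate
occupies Section~\ref{sec:energy}, and the boundary function is
constructed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

The constants hidden in $\lesssim$ and $\asymp$ depend only on $R$, $k$,
and $N$. The symbol $\nabla$ denotes the ordinary gradient in $\RN$, and
$\mathcal O(B)=\bigcup_{g\in G}g(B)$.

\subsection{The measure and integration by parts}

The facts in this subsection can be found in
\cite[Sections~2 and~3]{ADH}. The measure $dw$ is invariant under $G$,
and
\[
 w(B(\x,r))\asymp
 r^N\prod_{\alpha\in R^+}(|\langle\alpha,\x\rangle|+r)^{2k(\alpha)}.
\]
Hence $dw$ is doubling, $w(B(\x,r))\gtrsim r^{\mathbf N}$, and
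$w(B(0,r))\asymp r^{\mathbf N}$. Summing over the balls of an orbit, we
get $w(\mathcal O(B(\x,2r)))\lesssim w(B(\x,r))$ and
\begin{equation}\label{eq:orbit}
 \int_0^{2r}\int_{\mathcal O(B(\x,2r))}
   t\,|\widetilde\nabla_ku|^2\,dw\,dt
 \lesssim\|u\|_{**}^2\,w(B(\x,r)).
\end{equation}

The operators $T_j$ preserve smoothness, commute with each other, and
are skew-symmetric with respect to $dw$. If $\chi\in C_c^\infty(\RN)$ is
$G$-invariant, the definition of $T_j$ gives
$\nabla_k(\chi v)=\chi\nabla_kv+v\nabla\chi$. Therefore, for real
$v,h\in C^\infty(\RN)$,
\begin{equation}\label{eq:parts}
 -\int_{\RN}\chi v\,\Delta_kh\,dw
 =\int_{\RN}\langle\chi\nabla_kv+v\nabla\chi,\nabla_kh\rangle\,dw.
\end{equation}

\subsection{The Poisson kernel}

The function $p_t(\x,\y)$ is smooth and positive, and
$p_t(\x,\cdot)\,dw$ is a probability measure. By
\cite[Proposition~5.1]{ADH},
\[
 |\nabla_{\x}p_t(\x,\y)|\lesssim\frac{p_t(\x,\y)}{t},
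 \qquad
 p_t(\x,\y)\lesssim\frac{t}{(t+d)\,w(B(\x,t+d))},
\]
where $d=\min_{g\in G}\|\x-g(\y)\|\ge\bigl|\|\x\|-\|\y\|\bigr|$.
Integration of the first bound along a segment gives
\begin{equation}\label{eq:kernel-Lip}
 \int_{\RN}|p_t(\x,\z)-p_t(\y,\z)|\,dw(\z)
 \lesssim\min\Bigl(1,\frac{\|\x-\y\|}t\Bigr)
 \le\Bigl(\frac{\|\x-\y\|}t\Bigr)^{1/2}.
\end{equation}
The second bound is needed only in the form
\begin{equation}\label{eq:kernel-size}
 p_t(\x,\y)\le C_{t,\x}\,\rho(\y),
 \qquad \rho(\y)=(1+\|\y\|)^{-\mathbf N-1}.
\end{equation}
Note that $(1+\|\y\|)^{1/2}\rho(\y)$ is $dw$-integrable.

\subsection{Two facts about harmonic functions}

The first fact is the mean value property. For $(t,\x)\in\half$ and
$r=t/4$, let $K$ be the Dunkl translate to $(t,\x)$, in
$\mathbb R^{1+N}$, of the normalized indicator of the ball of radius $r$
about the origin. By \cite[Section~3]{GR}, $K$ is a probability density
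with respect to $ds\,dw(\y)$, it is supported in the union of the closed
balls of radius $r$ about the points $(t,g(\x))$, $g\in G$, and
$v(t,\x)=\iint Kv\,dw\,ds$ for every $\mathcal L$-harmonic
$v\in C^2(\half)$. The bound for translates of radial functions in
\cite[Corollary~3.2]{ADH} gives $K\lesssim(r\,w(B(\x,r)))^{-1}$. By
Jensen's inequality and doubling, every such $v$ satisfies
\begin{equation}\label{eq:submean}
 |v(t,\x)|^2\lesssim\frac1{t\,w(B(\x,t))}
 \int_{t/2}^{2t}\int_{\mathcal O(B(\x,2t))}|v(s,\y)|^2\,dw(\y)\,ds.
\end{equation}

The second fact is uniqueness for the bounded Dirichlet problem, a
consequence of the maximum principle.

\begin{theorem}[{\cite[Theorem~7.3 and Corollary~5.4]{ADH}}]
\label{thm:bounded}
Let $v$ be bounded and continuous on $[0,\infty)\times\RN$, and $C^2$
and $\mathcal L$-harmonic on $\half$. Then $v(t,\cdot)=P_t(v(0,\cdot))$
for all $t>0$.
\end{theorem}

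\section{Pointwise estimates and vertical translates}
\label{sec:pointwise}

\subsection{Estimates of increments}

\begin{lemma}\label{lem:origin}
If $h\in C^1(\RN;\mathbb R)$ and $\nabla_kh$ is bounded, then
$|h(\x)-h(0)|\le\|\x\|\sup|\nabla_kh|$ for all $\x\in\RN$.
\end{lemma}

\begin{proof}
Take $L>\sup|\nabla_kh|$, and let $\z$ be a maximum point of
$h(\y)-L\|\y\|$ on $\{\|\y\|\le\|\x\|\}$. Suppose that $\z\ne0$ and put
$\xi=\z/\|\z\|$. Comparing $\z$ with the points of the segment from $0$
to $\z$, we get $\partial_\xi h(\z)\ge L$. Comparing it with
$\sigma_\alpha(\z)$, we get $h(\z)\ge h(\sigma_\alpha(\z))$. Hence
\[
 \langle\xi,\nabla_kh(\z)\rangle
 =\partial_\xi h(\z)+\frac1{\|\z\|}\sum_{\alpha\in R^+}
   k(\alpha)\bigl(h(\z)-h(\sigma_\alpha(\z))\bigr)\ge L;
\]
roots orthogonal to $\z$ contribute zero to both sides of the equality.
This contradicts the choice of $L$. So $\z=0$, and
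$h(\x)-h(0)\le L\|\x\|$. Apply the same to $-h$ and let $L$ decrease to
$\sup|\nabla_kh|$.
\end{proof}

In the rest of this section and in the next one, $u$ is a smooth,
real-valued, $\mathcal L$-harmonic function on $\half$ with
$M=\|u\|_{**}<\infty$, and $f_\varepsilon=u(\varepsilon,\cdot)$.

\begin{lemma}\label{lem:pointwise}
For $s,t>0$ and $\x,\y\in\RN$,
\begin{align}
 |\widetilde\nabla_ku(t,\x)|&\lesssim M/t,\label{eq:gradient}\\
 |u(t,\x)-u(s,\x)|&\lesssim M\,|\log(t/s)|,\label{eq:vertical}\\
 |u(t,\x)-u(t,\y)|&\lesssim M\,(\|\x-\y\|/t)^{1/2}.\label{eq:horizontal}
\end{align}
\end{lemma}

\begin{proof}
The components of $\widetilde\nabla_ku$ are $\mathcal L$-harmonic. Apply
\eqref{eq:submean} to each of them, insert the factor $2s/t\ge1$ under
the integral, and use \eqref{eq:orbit}. This gives \eqref{eq:gradient},
and \eqref{eq:vertical} follows by integration in $t$.

Put $v=\partial_tu$. By \eqref{eq:gradient}, $|v|\lesssim M/s$ on
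$[s/2,\infty)\times\RN$, so Theorem~\ref{thm:bounded} gives
$v(s,\cdot)=P_{s/2}(v(s/2,\cdot))$. From \eqref{eq:kernel-Lip} we obtain
\[
 \bigl|\partial_s\bigl(u(s,\x)-u(s,\y)\bigr)\bigr|
 =|v(s,\x)-v(s,\y)|\lesssim M\|\x-\y\|^{1/2}s^{-3/2}.
\]
Lemma~\ref{lem:origin} and \eqref{eq:gradient} show that
$|u(s,\x)-u(s,\y)|\lesssim M(\|\x\|+\|\y\|)/s$, which tends to $0$ as
$s\to\infty$. Integrating the last display over $s\in(t,\infty)$
therefore proves \eqref{eq:horizontal}.
\end{proof}

\subsection{Vertical translates}

\begin{proposition}\label{prop:translates}
For $\varepsilon>0$ and $(t,\x)\in\half$ we have
$u(t+\varepsilon,\x)=P_tf_\varepsilon(\x)$.
\end{proposition}

\begin{proof}
By \eqref{eq:kernel-size}, the integral
$I=\int p_t(\x,\y)\|\x-\y\|^{1/2}\,dw(\y)$ is finite. In view of
\eqref{eq:horizontal}, every section of $u$ thus has an absolutely
convergent Poisson integral. Let $r>\varepsilon$. By
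\eqref{eq:vertical}, the $\mathcal L$-harmonic function
$(s,\y)\mapsto u(s+\varepsilon,\y)-u(s+r,\y)$ is bounded by
$CM\log(r/\varepsilon)$ on the closed half-space.
Theorem~\ref{thm:bounded} applies to it and gives
\[
 P_tf_\varepsilon(\x)-u(t+\varepsilon,\x)=P_tf_r(\x)-u(t+r,\x).
\]
Compare both terms on the right with $u(r,\x)$. By \eqref{eq:horizontal}
and \eqref{eq:vertical},
\[
 |P_tf_r(\x)-u(t+r,\x)|\lesssim MIr^{-1/2}+M\log(1+t/r).
\]
It remains to let $r\to\infty$.
\end{proof}

\section{Mean oscillation of horizontal sections}\label{sec:energy}

\begin{proposition}\label{prop:energy}
For every ball $B=B(\x_0,r)$ and every $0<\varepsilon\le r$,
\begin{equation}\label{eq:oscillation}
 \int_B|f_\varepsilon(\x)-u(r,\x_0)|^2\,dw(\x)\lesssim M^2w(B).
\end{equation}
\end{proposition}

\begin{proof}
Fix, independently of $B$, a function $\phi\in C_c^\infty(B(0,2))$ with
$0\le\phi\le1$ and $\phi=1$ on $B(0,1)$, and set
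\[
 \chi(\x)=\sum_{g\in G}\phi\Bigl(\frac{g(\x)-\x_0}r\Bigr),
 \qquad
 \Omega=\mathcal O(B(\x_0,2r)).
\]
Then $\chi$ is $G$-invariant and supported in $\Omega$, and it satisfies
$\mathbf 1_B\le\chi\le|G|$ and $|\nabla\chi|\lesssim1/r$. Define
\[
 v(t,\x)=u(t,\x)-u(r,\x),
 \qquad
 E(t)=\frac12\int_{\RN}\chi(\x)\,v(t,\x)^2\,dw(\x).
\]
The function $E$ is smooth on $(0,\infty)$, and $E(r)=E'(r)=0$ because
$v(r,\cdot)=0$. We have $\partial_tv=\partial_tu$,
$\partial_t^2v=-\Delta_ku$, and $\nabla_kv=\nabla_ku-\nabla_kf_r$. So
\eqref{eq:parts} gives, with $u$ and $v$ evaluated at height $t$,
\begin{align*}
 E''(t)
 &=\int_{\RN}\chi\,(\partial_tu)^2\,dw-\int_{\RN}\chi v\,\Delta_ku\,dw\\
 &=\int_\Omega\chi\,|\widetilde\nabla_ku|^2\,dw
  +\int_\Omega\langle v\nabla\chi-\chi\nabla_kf_r,\nabla_ku\rangle\,dw.
\end{align*}
For $0<t\le r$, the estimates \eqref{eq:vertical} and
\eqref{eq:gradient} imply
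\[
 |v\nabla\chi-\chi\nabla_kf_r|
 \lesssim\frac Mr\Bigl(1+\log\frac rt\Bigr).
\]
Using $2ab\le a^2+b^2$ and $w(\Omega)\lesssim w(B)$, we arrive at
\[
 |E''(t)|\lesssim\int_\Omega|\widetilde\nabla_ku(t,\x)|^2\,dw(\x)
 +\frac{M^2w(B)}{r^2}\Bigl(1+\log\frac rt\Bigr)^2.
\]
Taylor's formula at the point $r$ and \eqref{eq:orbit} now yield
\begin{align*}
 E(\varepsilon)=\int_\varepsilon^r(t-\varepsilon)E''(t)\,dt
 &\le\int_0^rt\,|E''(t)|\,dt\\
 &\lesssim M^2w(B)\Bigl(1+\int_0^1s(1-\log s)^2\,ds\Bigr)
 \lesssim M^2w(B).
\end{align*}
Thus $\int_B|f_\varepsilon-f_r|^2\,dw\lesssim M^2w(B)$. Since
$|f_r-u(r,\x_0)|\lesssim M$ on $B$ by \eqref{eq:horizontal}, the
estimate \eqref{eq:oscillation} follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operators $T_j$ have real coefficients, so we may treat
$\operatorname{Re}u$ and $\operatorname{Im}u$ separately and assume that
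$u$ is real. Since $P_t1=1$, we may also subtract a constant and assume
that $u(1,0)=0$. As before, $M=\|u\|_{**}$.

Let $B_j=B(0,2^j)$ for integers $j\ge0$. By \eqref{eq:vertical},
$|u(2^j,0)|\lesssim jM$, so Proposition~\ref{prop:energy} gives
\[
 \int_{B_j}f_\varepsilon^2\,dw\lesssim M^2(1+j^2)\,2^{j\mathbf N},
 \qquad 0<\varepsilon\le1.
\]
Because $\rho\lesssim\sum_{j\ge0}2^{-j(\mathbf N+1)}\mathbf 1_{B_j}$,
the family $(f_\varepsilon)_{0<\varepsilon\le1}$ is bounded in the
Hilbert space $L^2(\rho\,dw)$. Choose $\varepsilon_n\to0$ such that
$f_{\varepsilon_n}$ converges weakly in this space, and call the limit
$f$.

Let $B=B(\x_0,r)$. The weight $\rho$ is bounded away from zero on $B$,
so $f_{\varepsilon_n}\to f$ weakly in $L^2(B,dw)$. By weak lower
semicontinuity of the norm, \eqref{eq:oscillation} holds with $f$ in
place of $f_\varepsilon$. Hence
\[
 \frac1{w(B)}\int_B|f-f_B|\,dw
 \le2\Bigl(\frac1{w(B)}\int_B|f-u(r,\x_0)|^2\,dw\Bigr)^{1/2}
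 \lesssim M,
\]
that is, $\|f\|_{\BMO(dw)}\lesssim\|u\|_{**}$.

Finally, fix $(t,\x)\in\half$. The measure $\rho\,dw$ is finite, so
\eqref{eq:kernel-size} and the Cauchy--Schwarz inequality give
\[
 \int_{\RN}p_t(\x,\y)|h(\y)|\,dw(\y)\le C'_{t,\x}\|h\|_{L^2(\rho\,dw)},
 \qquad h\in L^2(\rho\,dw).
\]
Thus the integral defining $P_tf(\x)$ converges absolutely, and
$h\mapsto P_th(\x)$ is a bounded linear functional on $L^2(\rho\,dw)$.
By Proposition~\ref{prop:translates},
\[
 P_tf(\x)=\lim_{n\to\infty}P_tf_{\varepsilon_n}(\x)
 =\lim_{n\to\infty}u(t+\varepsilon_n,\x)=u(t,\x).\qedhere
\]
\end{proof}

\end{document}
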